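# A short proof of the mean ergodic theorem along the primes for operators on $L^r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisner and Lin proved that ergodic averages along the primes converge in norm for Hilbert space contractions and for doubly power-bounded operators on $L^r$, $1<r<\infty$. Their proof for $L^r$ rests on a variational inequality for prime averages. We deduce the theorem from its one-dimensional case, using one elementary inequality and Herglotz's theorem. The deduction treats all $r$ at once and applies to arbitrary averaging methods. In a supplement we combine the same inequality with classical exponential sum estimates to extend the theorem to all power-bounded operators on $L^r$. This answers two questions of Eisner and Lin.

## 1. Introduction

Throughout, $1<r<\infty$, and $L^r=L^r(\Omega,\rho)$ is the real or complex Lebesgue space of a $\sigma$-finite measure. The primes are $p_1<p_2<\cdots$, and $\Lambda,\mu,\varphi$ are the functions of von Mangoldt, Möbius and Euler. The unit circle is $\mathbb T$. For a polynomial $P(z)=\sum_k a_kz^k$ put
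$$\|P\|_1=\sum_k|a_k|,\qquad \|P\|_\infty=\max_{z\in\mathbb T}|P(z)|.$$
Polynomials applied to operators on real spaces are understood to have real coefficients.

We give a new proof of the following result [EL, Theorems 4.3, 4.4 and 5.6].

**Theorem 1 (Eisner–Lin).** *Let $T$ be either*

*(a) an invertible operator on $L^r$ with $\sup_{m\in\mathbb Z}\|T^m\|<\infty$, or*

*(b) a contraction on a real or complex Hilbert space.*

*Then for every vector $f$ the averages*
$$\frac1n\sum_{j=1}^nT^{p_j}f,\qquad \frac1N\sum_{p\le N}(\log p)\,T^pf,\qquad \frac1N\sum_{k\le N}\Lambda(k)\,T^kf$$
*converge in norm, to the same limit.*

### Previous work

Case (b) follows from the scalar case by dilation and the spectral theorem. This principle is due to Blum and Eisenberg [BE] and to Lin, Olsen and Tempelman [LOT].

The difficulty lies in case (a) with $r\ne2$. There is no spectral theorem of this kind, and $T$ need not be similar to an isometry of $L^r$ [EL, Proposition 5.5]. The general theorems on modulated averages in [EL, Section 2] do not apply to $\Lambda$ [EL, Proposition 4.6].

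Eisner and Lin, following a suggestion of Cuny, transfer Zorin-Kranich's variational inequality for prime averages on $\ell^r(\mathbb Z)$ [ZK]. That inequality is a quantitative strengthening of the Bourgain–Wierdl pointwise ergodic theorem along the primes. They argue separately for $r<2$, $r=2$ and $r>2$. I know of no simpler proof in the literature.

For general power-bounded operators on Hilbert space, convergence is known along polynomials [tEM] and, in the absence of unimodular eigenvalues, along many Hardy sequences [EM]. The corresponding question for the primes is Problem 4 in [EL, Section 6].

### What is new

We show that the Hilbert space principle "scalar convergence implies strong convergence" also holds in case (a), for an elementary reason.

**Theorem 2.** *Let $T$ be as in Theorem 1. Let $P_n$ be polynomials such that $\sup_n\|P_n\|_1<\infty$ and $P_n(z)$ converges for every $z\in\mathbb T$. Then $P_n(T)f$ converges in norm for every $f$.*

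Section 2 contains the complete proofs of Theorems 1 and 2. It uses no variational or maximal inequality, multiplier theorem or interpolation, and it does not distinguish between values of $r$.

The only number theory used there is the prime number theorem in a fixed progression [Da] and Vinogradov's theorem that $(p_j\alpha)$ is uniformly distributed modulo $1$ for irrational $\alpha$ [V, Chapter XI]. These give Theorem 1 for the one-dimensional operators $Tf=zf$, and they are also quoted in [EL]. We need no rate of convergence and no uniformity in $z$.

Section 3 recovers the formula for the limit given in [EL] for Hilbert space, and extends it to $L^r$. Section 4 is a supplement which removes invertibility.

**Theorem 3.** *The conclusion of Theorem 1 holds for every operator $T$ on $L^r$, or on a Hilbert space, with $\sup_{m\ge0}\|T^m\|<\infty$.*

This answers affirmatively Problem 4 of [EL], and also Problem 5, which concerns power-bounded positive Lamperti operators.

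**Sources of ideas.** Averaging along an orbit is Calderón's transference idea [C], which is also used in [EL]. The use of a Banach limit follows Sz.-Nagy [SN]. The map $J$ below is a weighted version of the familiar embedding of $L^1$ into Hilbert space by indicators of subgraphs.

## 2. The proof

The idea is to map the orbit of $f$ nonlinearly into a Hilbert space and take a spectral measure there. The following lemma says that an average is small whenever the corresponding average of the images is small.

### An inequality for complex numbers

For $x\in\mathbb C$ define a function on $(0,\infty)$ by
$$u_x=\frac{x}{|x|}\,\mathbf 1_{(0,|x|)},\qquad u_0=0.$$
With $d\nu=rt^{r-1}\,dt$ we have
$$\int_0^\infty u_x\,dt=x,\qquad \int_0^\infty|u_x|^2\,d\nu=|x|^r.$$

**Lemma 4.** *For every $\varepsilon>0$ there is $C=C(r,\varepsilon)$ such that, for all finite families of complex numbers $a_k,x_k$ with $\sum|a_k|\le1$,*
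$$\Big|\sum_k a_kx_k\Big|^r\le\varepsilon\sum_k|a_k||x_k|^r+C\int_0^\infty\Big|\sum_k a_ku_{x_k}\Big|^2d\nu. \tag{1}$$

*Proof.* Multiplying all $x_k$ by $s>0$ multiplies each of the three terms by $s^r$. So we may assume $\sum|a_k||x_k|^r=1$, the case where this sum vanishes being trivial. The function $F=\sum a_ku_{x_k}$ then satisfies $\int F\,dt=\sum a_kx_k$ and
$$|F(t)|\le\sum_{k:\,|x_k|>t}|a_k|\le\min(1,t^{-r}).$$
This majorant is integrable with respect to $dt$ because $r>1$.

If no $C$ worked, there would be functions $F_n$ with this majorant such that
$$\Big|\int F_n\,dt\Big|^r>\varepsilon+n\int|F_n|^2\,d\nu .$$
The left side is bounded, so $F_n\to0$ in $L^2(\nu)$. Hence a subsequence tends to $0$ almost everywhere. By dominated convergence the left side tends to $0$ along this subsequence, a contradiction. ∎

For $g\in L^r$ put $(Jg)(\omega,t)=u_{g(\omega)}(t)$. Then $Jg$ lies in the complex Hilbert space $L^2(\rho\times\nu)$, and $\|Jg\|^2=\|g\|_r^r$.

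Let $T$ act on $L^r$ with $\|T^m\|\le K$ for all $m\ge0$. Fix $f\in L^r$ and put $v_m=J(T^mf)$. This is a bounded sequence. If $P=\sum a_kz^k$ has $\|P\|_1\le1$, apply (1) to $x_k=(T^{m+k}f)(\omega)$ and integrate over $\Omega$. This gives
$$\|T^mP(T)f\|_r^r\le\varepsilon K^r\|f\|_r^r+C\,\Big\|\sum_k a_kv_{m+k}\Big\|^2\qquad(m\ge0). \tag{2}$$

### A substitute for the spectral theorem

**Proposition 5.** *Let $T$ be as in Theorem 1, with $r=2$ in case (b), and fix $f$. There is a finite positive measure $\sigma$ on $\mathbb T$ with the following property. For every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$\|P(T)f\|^r\le\varepsilon+C_\varepsilon\int_{\mathbb T}|P|^2\,d\sigma\qquad\text{whenever }\|P\|_1\le1. \tag{3}$$

*Proof.* In case (a) we use only that, for some $K$,
$$K^{-1}\|g\|\le\|T^mg\|\le K\|g\|\qquad(g\in L^r,\ m\ge0). \tag{4}$$
Let $\operatorname{LIM}$ be a Banach limit, that is, a positive shift-invariant linear functional on bounded sequences with $\operatorname{LIM}1=1$. By shift invariance, $\operatorname{LIM}_m\langle v_{m+j},v_{m+k}\rangle$ depends only on $j-k$. Call it $\gamma(j-k)$. For all finite complex sequences $(a_k)$,
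$$\sum_{j,k}a_j\overline{a_k}\,\gamma(j-k)=\operatorname{LIM}_m\Big\|\sum_ka_kv_{m+k}\Big\|^2\ge0. \tag{5}$$
Thus $\gamma$ is positive definite. By Herglotz's theorem, $\gamma(n)=\int z^n\,d\sigma$ for a finite positive measure $\sigma$ on $\mathbb T$. The quantity in (5) therefore equals $\int|P|^2d\sigma$.

By (4), the left side of (2) is at least $K^{-r}\|P(T)f\|^r$ for every $m$. Applying $\operatorname{LIM}_m$ to (2) gives
$$\|P(T)f\|^r\le\varepsilon K^{2r}\|f\|^r+CK^r\int|P|^2\,d\sigma .$$
This is (3), after renaming $\varepsilon$.

In case (b), restrict $T$ to the closed span $H$ of the orbit of $f$. Take the usual dilation
$$V(x_0,x_1,\dots)=\big(Tx_0,\ (I-T^*T)^{1/2}x_0,\ x_1,\ x_2,\dots\big).$$
It is an isometry of the separable Hilbert space $H\oplus H\oplus\cdots$, which is an $L^2$ space. So $V$ satisfies (4), and hence (3). Since $P(T)f$ is the first coordinate of $P(V)(f,0,0,\dots)$, inequality (3) holds for $T$ too. ∎

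### Proof of Theorem 2

We may assume $\|P_n\|_1\le\frac12$. By dominated convergence, $(P_n)$ is Cauchy in $L^2(\sigma)$. Applying (3) to $P_n-P_m$ gives
$$\limsup_{n,m\to\infty}\|P_n(T)f-P_m(T)f\|^r\le\varepsilon$$
for every $\varepsilon>0$. ∎

### Proof of Theorem 1

Put
$$A_n(z)=\frac1n\sum_{j\le n}z^{p_j},\qquad B_N(z)=\frac1N\sum_{p\le N}(\log p)z^p,\qquad L_N(z)=\frac1N\sum_{k\le N}\Lambda(k)z^k.$$
We have $\|A_n\|_1=1$, and $c(z)=\lim_nA_n(z)$ exists for every $z\in\mathbb T$. Indeed, $c(z)=0$ if $z$ is not a root of unity, by Vinogradov's theorem. By the prime number theorem for progressions modulo $Q$,
$$c(z)=\frac1{\varphi(Q)}\sum_{\substack{1\le a\le Q\\(a,Q)=1}}z^a\qquad\text{if }z^Q=1. \tag{6}$$
So $A_n(T)f$ converges by Theorem 2.

For the weighted averages, let $\pi(N)$ be the number of primes up to $N$. The polynomials
$$\frac{\pi(N)\log N}{N}A_{\pi(N)}-B_N\qquad\text{and}\qquad L_N-B_N$$
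have nonnegative coefficients, so their $\|\cdot\|_1$ norms equal their values at $1$. By the prime number theorem, $\pi(N)\log N/N$, $B_N(1)$ and $L_N(1)$ all tend to $1$. Hence
$$\|A_{\pi(N)}-B_N\|_1+\|B_N-L_N\|_1\to0. \tag{7}$$
Since $T$ is power-bounded, all three averages converge to the same limit. ∎

**Remark.** Theorem 2 applies equally to $\frac1n\sum_{j\le n}T^{k_j}f$ whenever $k_j\ge0$ and $\frac1n\sum_{j\le n}z^{k_j}$ converges on $\mathbb T$. In particular, the theorem on polynomials of primes [EL, Theorem 4.5] extends from Hilbert space contractions to doubly power-bounded operators on $L^r$.

## 3. The limit

Let $T$ be as in Theorem 1, on a complex space, and let $f^*=\lim_n A_n(T)f$. For $\lambda\in\mathbb T$ the classical mean ergodic theorem gives a projection
$$E_\lambda f=\lim_N\frac1N\sum_{k=1}^N\lambda^{-k}T^kf$$
onto $\ker(T-\lambda I)$. We show that
$$f^*=\lim_{h\to\infty}\sum_{\lambda^{h!}=1}c(\lambda)E_\lambda f. \tag{8}$$
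Here $c(\lambda)=\mu(q)/\varphi(q)$ if $\lambda$ has order $q$. This follows from (6), since the primitive $q$th roots of unity sum to $\mu(q)$.

For $Q\ge1$ define
$$W_{Q,N}(z)=\frac{Q}{\varphi(Q)}\cdot\frac1N\sum_{\substack{1\le k\le N\\(k,Q)=1}}z^k=\sum_{\lambda^Q=1}c(\lambda)\,\frac1N\sum_{k=1}^N(z/\lambda)^k. \tag{9}$$
The second equality follows from (6) and orthogonality of characters modulo $Q$. As $N\to\infty$, we have $\|W_{Q,N}\|_1\to1$ and $W_{Q,N}(z)\to c(z)\mathbf 1_{\{z^Q=1\}}$ on $\mathbb T$.

Apply (3) to $(A_N-W_{Q,N})/3$ and let $N\to\infty$:
$$3^{-r}\Big\|f^*-\sum_{\lambda^Q=1}c(\lambda)E_\lambda f\Big\|^r\le\varepsilon+C_\varepsilon\int_{\{z^Q\neq1\}}|c|^2\,d\sigma .$$
Since $c$ vanishes off the roots of unity, the integral tends to $0$ along $Q=h!$. This proves (8).

For a Hilbert space contraction, the $E_\lambda$ are mutually orthogonal projections. Then (8) reads $f^*=\sum_\lambda c(\lambda)E_\lambda f$. As $c(\bar\lambda)=c(\lambda)$, this is the formula of [EL, Theorem 4.3].

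## 4. Supplement: all power-bounded operators

Nothing in this section is needed for Theorem 1. Without the lower bound in (4), we average (2) over a finite range of $m$ and use $T^M=T^{M-m}T^m$. This factorization is used in a similar way in [H] and [tEM].

**Lemma 6.** *Let $T$ act on $L^r$ with $\|T^m\|\le K$ for $m\ge0$. Let $1\le M\le N$, $\deg P\le N-M$ and $\|P\|_1\le1$. Then, with $\varepsilon$ and $C$ as in Lemma 4,*
$$\|T^MP(T)\|^r\le K^{2r}\Big(\varepsilon+C\,\frac NM\,\|P\|_\infty^2\Big).$$

*Proof.* Let $\|f\|=1$. For $0\le m<M$, inequality (2) involves only $v_0,\dots,v_{N-1}$. Set $v_j=0$ for all other $j\in\mathbb Z$. Then $\sum_ka_kv_{m+k}$ is the coefficient of $z^{-m}$ in $P(z)\sum_jv_jz^{-j}$. By Parseval's identity,
$$\sum_{m\in\mathbb Z}\Big\|\sum_ka_kv_{m+k}\Big\|^2\le\|P\|_\infty^2\sum_j\|v_j\|^2\le\|P\|_\infty^2\,NK^r.$$
Now average (2) over $0\le m<M$, and use $\|T^MP(T)f\|\le K\|T^mP(T)f\|$. ∎

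We now need uniform information on $\mathbb T$. Write $e(\alpha)=e^{2\pi i\alpha}$ and $D_N(\beta)=\frac1N\sum_{k=1}^Ne(k\beta)$, and put $Y=(\log N)^{10}$. We quote the two classical estimates used in the three primes theorem [Da, Chapters 25 and 26]. Let $\alpha=a/q+\beta$ with $(a,q)=1$.

- **Minor arcs.** If $|\beta|\le q^{-2}$, then
$$|L_N(e(\alpha))|\ll\big(q^{-1/2}+N^{-1/5}+(q/N)^{1/2}\big)(\log N)^4.$$
- **Major arcs.** If $q\le Y$ and $|\beta|\le Y/N$, then, uniformly as $N\to\infty$,
$$L_N(e(\alpha))=\frac{\mu(q)}{\varphi(q)}D_N(\beta)+o(1). \tag{10}$$

They give the following form of the familiar approximation of $\Lambda$ by periodic weights (compare [FHK]).

**Lemma 7.** *For every $Q\ge1$,*
$$\limsup_{N\to\infty}\|L_N-W_{Q,N}\|_\infty\le\eta_Q:=\sup_{q\nmid Q}\frac1{\varphi(q)}.$$

*Proof.* By Dirichlet's approximation theorem, write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le N/Y$ and $|\beta|\le Y/(qN)$. If $q\le Y$, then (10) holds. If $q>Y$, the minor arc estimate gives $L_N(e(\alpha))=O(1/\log N)$, and also $1/\varphi(q)=o(1)$. So (10) holds uniformly in all $\alpha$.

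By (9),
$$W_{Q,N}(e(\alpha))=\sum_{b=0}^{Q-1}c(e(b/Q))\,D_N(\alpha-b/Q).$$
Suppose $b/Q\not\equiv a/q\pmod 1$ and $N/Y\ge2Q$. Then the distance $d$ from $\alpha-b/Q$ to $\mathbb Z$ satisfies
$$d\ge\frac1{qQ}-\frac Y{qN}\ge\frac1{2qQ}\ge\frac{Y}{2QN}.$$
Hence $|D_N(\alpha-b/Q)|\le1/(2Nd)\le Q/Y=o(1)$.

A term with $b/Q\equiv a/q\pmod1$ occurs exactly when $q\mid Q$, and it equals the main term of (10). Therefore $|(L_N-W_{Q,N})(e(\alpha))|$ is $o(1)$ if $q\mid Q$, and is at most $1/\varphi(q)+o(1)$ otherwise, uniformly in $\alpha$. ∎

**Proof of Theorem 3.** In a Hilbert space, the closed span of an orbit is separable, hence an $L^2$ space. So it suffices to treat $T$ on $L^r$. Put $K=\sup_{m\ge0}\|T^m\|$.

Fix $Q\ge1$, $\varepsilon>0$ and $0<\delta<1$. Put $\Delta_N=L_N-W_{Q,N}$ and $M=\lceil\delta N\rceil$. For large $N$, both $\|\Delta_N\|_1$ and $\|\Delta_M\|_1$ are at most $3$. Splitting off the terms of degree at most $M$, write
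$$\Delta_N=\frac MN\Delta_M+3z^MP_N.$$
Then $\deg P_N\le N-M$ and $\|P_N\|_1\le1$ for large $N$. By Lemma 7, $\limsup_N\|P_N\|_\infty\le\eta_Q$. Lemma 6 now gives
$$\limsup_{N\to\infty}\|L_N(T)-W_{Q,N}(T)\|\le3K\delta+3K^2\Big(\varepsilon+\frac{C(r,\varepsilon)\,\eta_Q^2}{\delta}\Big)^{1/r}.$$
We have $\eta_{h!}\le\sup_{q>h}1/\varphi(q)\to0$. So the right side can be made arbitrarily small, by choosing first $\delta$ and $\varepsilon$, and then $Q=h!$.

For each fixed $Q$, the sequence $W_{Q,N}(T)f$ converges. To see this, split the first sum in (9) into residue classes modulo $Q$, and apply the mean ergodic theorem to the power-bounded operator $T^Q$ on the reflexive space $L^r$.

It follows that $L_N(T)f$ is Cauchy. By (7), the other two averages converge to the same limit. ∎

## References

[BE] J. Blum and B. Eisenberg, *Generalized summing sequences and the mean ergodic theorem*, Proc. Amer. Math. Soc. 42 (1974).

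[C] A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968).

[Da] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[EL] T. Eisner and M. Lin, *On modulated ergodic theorems*, arXiv:1709.05322.

[EM] T. Eisner and V. Müller, *Power bounded operators and the mean ergodic theorem for subsequences*, arXiv:2001.05804.

[tEM] A. F. M. ter Elst and V. Müller, *A van der Corput-type lemma for power bounded operators*, Math. Z. 285 (2017).

[FHK] N. Frantzikinakis, B. Host and B. Kra, *Multiple recurrence and convergence for sequences related to the prime numbers*, J. Reine Angew. Math. 611 (2007).

[H] M. Haase, *Transference principles for semigroups and a theorem of Peller*, arXiv:1010.4894.

[LOT] M. Lin, J. Olsen and A. Tempelman, *On modulated ergodic theorems for Dunford–Schwartz operators*, Illinois J. Math. 43 (1999).

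[SN] B. Sz.-Nagy, *On uniformly bounded linear transformations in Hilbert space*, Acta Sci. Math. (Szeged) 11 (1947).

[V] I. M. Vinogradov, *The Method of Trigonometrical Sums in the Theory of Numbers*, Interscience, 1954.

[ZK] P. Zorin-Kranich, *Variation estimates for averages along primes and polynomials*, J. Funct. Anal. 268 (2015).
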